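\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{namethm}{Theorem}

\begin{document}
\title{Convergence and exactness of the multiplicative Selmer algorithm\\ and of the G\"uting algorithm in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The multiplicative Selmer algorithm replaces the largest coordinate of a vector by its remainder modulo the smallest one. No Markov partition is known for it, and in arbitrary dimension its convergence had been established only for periodic expansions. We prove that, in every dimension, it converges almost everywhere, is exact, and preserves a probability measure equivalent to Lebesgue measure. The same holds for the G\"uting algorithm. From dimension three on, the multiplicative Selmer algorithm is almost nowhere strongly convergent.
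\end{abstract}

\section{Introduction}

This paper deals with multidimensional continued fraction algorithms made of successive Euclidean divisions. The metric theory of such an algorithm starts with three questions: whether typical expansions converge, whether the map is ergodic, and whether it has an absolutely continuous invariant probability measure. We answer them in all dimensions for two classical algorithms. In place of ergodicity we obtain exactness. Recall that a nonsingular map $S$ of a measure space $(X,\mathcal B,\nu)$ is \emph{exact} if every set in $\bigcap_{t\ge0}S^{-t}\mathcal B$ is null or has null complement.

For the Jacobi--Perron, Brun and subtractive Selmer algorithms the three questions have long been settled, see Schweiger \cite{book} and Lagarias \cite{lagarias}. Fougeron \cite{fougeron} gave a criterion covering many algorithms described by a finite graph. Among homogeneous maps, the Euclidean algorithm and the Rauzy induction were shown to be exact by Miernowski and Nogueira \cite{mn}, and the subtractive Selmer algorithm to be ergodic by Chaika and Nogueira \cite{cn}. These results rely on the fact that the images of the cylinders belong to a finite family of polytopes. Tsujii \cite{tsujii} constructed invariant densities without such a property, for expanding piecewise affine maps with finitely many branches. The maps considered below are projective and have infinitely many branches, and we have no uniform expansion at our disposal.

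Our main example is the multiplicative version of the algorithm of Selmer \cite{selmer}. Fix $d\ge2$ and let
$$
\Lambda=\{x=(x_0,\dots,x_d)\in\R^{d+1}: x_0>x_1>\dots>x_d>0\},\qquad \Delta=\{x\in\Lambda:x_0=1\}.
$$
We write $[x]=x/x_0$. The \emph{multiplicative Selmer algorithm}, or Selmer's division algorithm, is given on $\Lambda$ and on $\Delta$ respectively by
\begin{equation}\label{selmer}
Sx=\Big(x_1,\dots,x_d,\;x_0-\Big\lfloor\frac{x_0}{x_d}\Big\rfloor x_d\Big),\qquad Tx=[Sx].
\end{equation}
The first $t$ steps define a non-negative unimodular matrix $M_t(x)$ with $x=M_t(x)S^tx$. Its columns $(q,p_1,\dots,p_d)$ are the \emph{convergents} of order $t$ of $x\in\Delta$. The expansion is \emph{weakly convergent} if $p_i/q\to x_i$, and \emph{strongly convergent} if $p_i-qx_i\to0$, for all $i$ and all columns, as $t\to\infty$.

Despite its name, (\ref{selmer}) is not an acceleration of the subtractive algorithm, so the theory of the latter does not apply (see \cite[Section 5]{bst}). The images of its cylinders are not unions of cylinders of order one \cite{kops}. Dimension two was investigated by Schweiger \cite{sch04,sch05}. Kops \cite{kops} points out the absence of any general convergence result, and proves the following theorem, which concerns a countable set of points.

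\begin{namethm}[\cite{kops}]
In every dimension, the eventually periodic expansions of the multiplicative Selmer algorithm are weakly convergent.
\end{namethm}

We know of no result on typical expansions when $d\geq3$. Our first theorem supplies one.

\begin{thm}\label{main}
For every $d\ge2$, the multiplicative Selmer algorithm has the following properties.
\begin{enumerate}
\item There is $c>0$ such that, for almost every $x\in\Delta$ and all large $t$, all the convergents of order $t$ satisfy $|x_i-p_i/q|\le e^{-ct}$, $1\le i\le d$.
\item The maps $S$ and $T$ are exact with respect to Lebesgue measure.
\item The map $T$ has a unique absolutely continuous invariant probability measure $\mu$. This measure is equivalent to Lebesgue measure, and $\int\log(1/x_d)\,d\mu<\infty$.
\end{enumerate}
\end{thm}

Weak convergence cannot be improved to strong convergence. For the classical algorithms, numerical evidence of such a failure in large dimension was given by Berth\'e, Steiner and Thuswaldner \cite{bst}. For (\ref{selmer}) the failure already occurs in dimension three. Let $D_t(x)$ be the maximum of $|p_i-qx_i|$ over all $i$ and all the convergents of order $t$.

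\begin{thm}\label{strong}
Let $d\ge3$. There is $c>0$ such that the multiplicative Selmer algorithm satisfies $D_t(x)\ge e^{ct}$, for almost every $x\in\Delta$ and all large $t$.
\end{thm}

Next we consider the algorithm of G\"uting \cite{guting} (see also \cite{book}), in which $x_0$ is divided by $x_1$, the remainder is divided by $x_2$, and so on up to $x_d$. More generally, given $1\le j_1<\dots<j_r=d$, set
\begin{equation}\label{division}
R_0=x_0,\quad a_l=\lfloor R_{l-1}/x_{j_l}\rfloor,\quad R_l=R_{l-1}-a_lx_{j_l}\quad(1\le l\le r),\qquad Sx=(x_1,\dots,x_d,R_r),
\end{equation}
and $Tx=[Sx]$. We call this a \emph{division algorithm}. The case $r=1$ is (\ref{selmer}) and the case $r=d$ is the G\"uting algorithm.

\begin{thm}\label{general}
The conclusions of Theorem \ref{main} hold for every division algorithm such that $j_1$ and $d+1$ are coprime. In particular they hold for the G\"uting algorithm in every dimension.
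\end{thm}

Theorem \ref{main} is the case $r=1$ of Theorem \ref{general}. The substitute for a Markov partition is the following observation. Every discontinuity of (\ref{division}) has a vanishing remainder on one of its sides. Thus, whenever a discontinuity prevents the image of a cylinder from growing, a comparable set of points acquires a very small remainder. A change of variables shows that very small remainders are rare.

\medskip

The paper proceeds as follows. Section 2 describes the cylinders of a division algorithm and the projective distance in which they are measured. In Section 3 we bound the size of the remainders and deduce convergence. Section 4 contains the central estimate: most of the time, the image of a cylinder contains a ball of fixed radius. In Section 5 we show that every open cone is eventually mapped onto $\Lambda$. These facts are combined in Section 6 to prove Theorems \ref{main} and \ref{general}. Section 7 contains the proof of Theorem \ref{strong}, and the last section gathers some consequences and remaining questions.

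\section{Division algorithms}

From now on $n=d+1$, and $S$ is a division algorithm with $\gcd(j_1,n)=1$. We only iterate points with rationally independent coordinates. They form a completely invariant cone of full measure, on which no remainder vanishes. The letter $C$ denotes positive constants which depend only on $d$, unless other parameters are displayed.

Let $\vol$ be Lebesgue measure on $\R^n$ and $\la$ the normalized Lebesgue measure on $\Delta$. For a cone $E\subset\Lambda$ we write $\la(E)=\la(E\cap\Delta)$. Then
\begin{equation}\label{cone}
\vol(E\cap\{x_0<s\})=s^n\,\la(E)\,\vol(\Lambda\cap\{x_0<1\}),\qquad s>0.
\end{equation}

\subsection{Cylinders}

The orbit of $x$ defines a decreasing sequence $(u_k)_{k\ge0}$ by $S^tx=(u_t,\dots,u_{t+d})$. If $(a_{k,1},\dots,a_{k,r})$ is the \emph{digit} and $R_{k,1},\dots,R_{k,r}$ are the remainders of step $k$, then $a_{k,1}\ge1$ and
\begin{equation}\label{rec}
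u_k=\sum_{l=1}^r a_{k,l}u_{k+j_l}+u_{k+n},\qquad R_{k,l}=\sum_{i>l}a_{k,i}u_{k+j_i}+u_{k+n}.
\end{equation}
In particular $u_{k+n}<u_k/2$, and $u_{k+n}\le R_{k,l}$ for every $l$.

A \emph{word} $w$ of length $t$ is a sequence of $t$ digits. Given $w$ and a positive vector $v=(u_t,\dots,u_{t+d})$, the formulas (\ref{rec}), for $k=t-1,\dots,0$, express all the $u_k$ and $R_{k,l}$ as linear forms in $v$ with non-negative coefficients. Define the matrix $M_w$ by $M_wv=(u_0,\dots,u_d)$. It has determinant $\pm1$, and $M_{ww'}=M_wM_{w'}$. Let $\cP_w$ be the set of positive vectors $v$ such that $M_wv\in\Lambda$ and
\begin{equation}\label{constraints}
R_{k,l}<u_{k+j_l}\qquad(0\le k<t,\ 1\le l\le r).
\end{equation}
We call these inequalities the \emph{constraints} of $w$. The set $\cP_w$ is an open convex cone contained in $\Lambda$. The points whose expansion begins with $w$ form the \emph{cylinder} $\cC_w=M_w\cP_w$ of order $t$, and $S^t=M_w^{-1}$ on $\cC_w$. Moreover
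$$
\cP_{ww'}=\cP_{w'}\cap M_{w'}^{-1}\cP_w .
$$
When $w$ consists of the first $t$ digits of $x$, we write $M_t(x)$, $\cC_t(x)$ and $\cP_t(x)$.

Let $q_w$ be the first row of $M_w$. The map $y\mapsto[M_wy]$ has Jacobian $(q_w\cdot y)^{-n}$ on $\Delta$. Hence
\begin{equation}\label{jac}
\la(\cC_w\cap T^{-t}F)=\int_F(q_w\cdot y)^{-n}\,d\la(y)\qquad\text{for }F\subset\cP_w\cap\Delta,
\end{equation}
and $q_w\cdot T^tx=u_0/u_t$ for $x\in\cC_w\cap\Delta$.

\subsection{Projective distance}

For a positive vector $z$ and a nonzero vector $v\ge0$, put
$$
\omega(v,z)=1-\frac{\min_iv_i/z_i}{\max_iv_i/z_i},\qquad B(z,\rho)=\{v>0:\omega(v,z)<\rho\},\quad 0<\rho\le1 .
$$
On positive vectors $\omega$ is symmetric and satisfies the triangle inequality. The balls $B(z,\rho)$ are open convex cones. They are the balls of the Hilbert metric, and the next lemma is a form of Birkhoff's contraction principle \cite{birkhoff}.

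\begin{lemma}\label{contraction}
Let $z$ be a positive vector.
\begin{enumerate}
\item Let $M$ be a non-negative invertible matrix and $\delta\ge0$. If $M_{ij}z_j\ge\delta\,(Mz)_i$ for all $i,j$, then $\omega(Mv,Mz)\le(1-\delta)\,\omega(v,z)$.
\item Let $R,U$ be nonzero linear forms with non-negative coefficients, and $\theta=R(z)/U(z)$. If $v\in B(z,\rho)$ and $\rho<1$, then $R(v)/U(v)<\theta/(1-\rho)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Scale $v$ so that $\max_iv_i/z_i=1$, and write $\omega=\omega(v,z)$. Each ratio $(Mv)_i/(Mz)_i$ is an average of the $v_j/z_j$ with weights at least $\delta$. It therefore lies between $\delta+(1-\delta)(1-\omega)$ and $1$, which gives the first claim. The second follows from $R(v)\le R(z)$ and $U(v)\ge(1-\omega)U(z)$.
\end{proof}

The matrix of any digit dominates that of the digit $(1,0,\dots,0)$. The graph of the latter matrix is strongly connected and has cycles of lengths $n$ and $j_1$, so this matrix is primitive. We fix $m\ge1$ such that $M_w$ is positive whenever $w$ has length at least $m$, and we set
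$$
\delta_t=\delta_t(x)=u_{t+m+d}/u_t\in(0,1/2).
$$
Let $w'$ consist of the $m$ digits of $x$ which start at step $t$. Since $S^tx=M_{w'}S^{t+m}x$, we have
\begin{equation}\label{window}
1\le(M_{w'})_{ij}\le1/\delta_t,\qquad \omega(M_{w'}v,S^tx)\le(1-\delta_t)\,\omega(v,S^{t+m}x).
\end{equation}

\section{Convergence}

The first lemma shows that the sequence $(u_k)$ typically decays at most exponentially fast.

\begin{lemma}\label{moment}
For every $t\ge0$, we have $\displaystyle\int_\Delta(u_0/u_{t+d})^{1/2}\,d\la\le C^{t+1}$.
\end{lemma}

\begin{proof}
Let $\eps=1/(2d)$ and $\varphi(y)=(y_1\cdots y_{d-1})^{-1-\eps}y_d^{-1/2}$. Integrating successively in $y_d,\dots,y_1$, we see that $\varphi$ is integrable on $\Delta$, because $(d-1)\eps<1/2$. Give a word of length $t$ the weight $W=\prod_{k,l}(1+a_{k,l})^{-1-\eps}$. The sum of all weights is at most $\zeta(1+\eps)^{rt}$. Regarding $W$ as a function of $x$ and applying (\ref{jac}) on each cylinder, we get
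\begin{equation}\label{weighted}
\int_\Delta W\,(u_0/u_t)^n\,\varphi(T^tx)\,d\la(x)\le\zeta(1+\eps)^{rt}\int_\Delta\varphi\,d\la .
\end{equation}
With $j_0=0$, we have $1+a_{k,l}\le2u_{k+j_{l-1}}/u_{k+j_l}$. Writing $y=T^tx$, we obtain
$$
\prod_{k,l}(1+a_{k,l})\le2^{rt}\prod_{k<t}\frac{u_k}{u_{k+d}}\le2^{rt}\,\frac{(u_0/u_t)^d}{y_1\cdots y_{d-1}} .
$$
Since $n-d(1+\eps)=1/2$, the integrand on the left of (\ref{weighted}) is at least
$$
4^{-rt}(u_0/u_t)^{1/2}y_d^{-1/2}=4^{-rt}(u_0/u_{t+d})^{1/2}.\qedhere
$$
\end{proof}

For a sequence of functions $f_t$ on $\Delta$ we write
$$
\av{f_t}=\limsup_{N\to\infty}\frac1N\sum_{t<N}\int f_t\,d\la .
$$
We use the same notation for a sequence of sets, identified with their indicator functions.

\begin{cor}\label{tight}
We have $\av{\log(1/\delta_t)}\le C$. Hence $\av{\delta_t<\alpha}\le C/\log(1/\alpha)$ for $0<\alpha<1$.
\end{cor}

\begin{proof}
The sum $\sum_{t<N}\log(1/\delta_t)$ is at most $(m+d)\log(u_0/u_{N+m+d})$. Apply Lemma \ref{moment} and Jensen's inequality.
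\end{proof}

\begin{cor}\label{convergence}
There is $c>0$ such that, for almost every $x$ and all large $t$, every nonzero $v\ge0$ satisfies $\omega(M_t(x)v,x)\le e^{-ct}$.
\end{cor}

\begin{proof}
By Lemma \ref{moment} and the Borel--Cantelli lemma, for almost every $x$ and all large $N$,
$$
\sum_{k<N}\log(1/\delta_{km})\le(m+d)\log(u_0/u_{Nm+d})\le CN .
$$
So at least half of these $\delta_{km}$ are at least $e^{-2C}$. Take $N=\lfloor t/m\rfloor$ and apply (\ref{window}) $N$ times. This gives $\omega(M_t(x)v,x)\le(1-e^{-2C})^{N/2}$.
\end{proof}

In particular the cylinders generate the Borel $\sigma$-algebra of $\Delta$, modulo null sets. Let $f$ be a bounded measurable function from $\Delta$ to a separable Banach space. Applying the martingale convergence theorem to $\|f-g\|$, for $g$ in a countable dense set, we obtain
\begin{equation}\label{density}
\lim_{t\to\infty}\frac1{\la(\cC_t(x))}\int_{\cC_t(x)\cap\Delta}\|f-f(x)\|\,d\la=0\qquad\text{for almost every }x .
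\end{equation}

\section{Images of the cylinders}

We measure the size of the image of a cylinder by
$$
\rho_t=\rho_t(x)=\max\{\rho\le1: B(S^tx,\rho)\subset\cP_t(x)\}.
$$
The aim of this section is the following estimate, which plays the role of the growth lemmas for hyperbolic maps with singularities (compare \cite{chernov}).

\begin{prop}\label{growth}
We have $\av{\rho_t<\kappa}\to0$ as $\kappa\to0$.
\end{prop}

We first show that large drops of $\rho_t$ are unlikely. Then we show that a small $\rho_t$ fails to increase about as rarely as a very small remainder occurs.

\subsection{Large drops}

Put $\theta_{t,l}=R_{t,l}/u_{t+j_l}\in(0,1)$. By Lemma \ref{contraction},
\begin{equation}\label{onestep}
\rho_0\ge\min_i\,(1-x_{i+1}/x_i),\qquad \rho_{t+1}\ge\min\{\rho_t,\,1-\theta_{t,1},\dots,1-\theta_{t,r}\}.
\end{equation}

\begin{lemma}\label{drops}
For all $t\ge0$ and all integers $p\ge2$, we have $\la(\rho_{t+1}<2^{-p}\rho_t)\le4r\,2^{-p}$.
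\end{lemma}

\begin{proof}
By (\ref{onestep}) it is enough to show that, for each $l$, the cone $F=\{1-\theta_{t,l}<2^{-p}\rho_t\}$ satisfies $\la(F)\le2^{2-p}$. For $h\ge0$ let
$$
F_h=F\cap\{2^{-h-1}<\rho_t\le2^{-h}\}\cap\{x_0<1\},\qquad e_h=2^{-p-h}.
$$
On $F_h$ we have $1-\theta_{t,l}<e_h$.

Let $k$ be an integer with $2^{p-2}\le k<2^{p-1}$. For $x\in F_h$, let $\tilde z$ be obtained from $z=S^tx$ by replacing $z_0$ with $z_0-ke_hz_{j_l}$, and put $\tilde x=M_t(x)\tilde z$. Since $ke_h<2^{-h-1}<\rho_t$, we have $\tilde z\in\cP_t(x)$. Thus $\tilde x$ lies in the same cylinder of order $t$ as $x$, and $\tilde x_0\le x_0<1$. The map $x\mapsto\tilde x$ is therefore injective and volume preserving on $F_h$.

The remainders $R_{t,1}\ge\dots\ge R_{t,l}$ all decrease by the same amount and stay positive. So the first $l$ quotients of step $t$ do not change, and
$$
1-\theta_{t,l}(\tilde x)\in\big(ke_h,(k+1)e_h\big)\subset(2^{-h-2},2^{-h-1}).
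$$
These intervals are disjoint for distinct pairs $(h,k)$. Hence all the images are disjoint subsets of $\Lambda\cap\{x_0<1\}$. There are $2^{p-2}$ values of $k$, and (\ref{cone}) gives $2^{p-2}\la(F)\le1$.
\end{proof}

Let $U_t=\log(1/\rho_t)$ and $L_t=\max(U_{t+m}-U_t,0)$. By (\ref{onestep}) and Lemma \ref{drops}, each $U_t$ is integrable and
\begin{equation}\label{square}
\int L_t^2\,d\la\le C\qquad\text{for all }t .
\end{equation}

\subsection{Crossing a discontinuity}

For $K\ge3$ consider the set on which a small radius fails to grow,
$$
Z_t(K)=\{\rho_t<e^{-K},\ \rho_{t+m}<(1+\delta_t/2)\rho_t\}.
$$

\begin{lemma}\label{crossing}
For every $\alpha\in(0,1/2)$ there is $C(\alpha)$ such that, for all $t\ge0$ and $K\ge3$,
$$
\la\big(Z_t(K)\cap\{\delta_t\ge\alpha\}\big)\le C(\alpha)\,\la(\delta_t<3e^{-K}).
$$
\end{lemma}

\begin{proof}
If $\delta_t\ge\alpha$, the quotients of steps $t,\dots,t+m-1$ are at most $1/\alpha$. So the word $w'$ formed by these $m$ digits belongs to a finite set which depends only on $\alpha$. Fix $w'$, and fix a word $w$ of length $t$. Let
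$$
F=S^{t+m}\big(\cC_{ww'}\cap Z_t(K)\cap\{\delta_t\ge\alpha\}\cap\{x_0<1\}\big),\qquad
G=M_{ww'}^{-1}\big(\cC_w\cap\{\delta_t<3e^{-K}\}\big).
$$
We write $Q(z,s)=\{v:|v_i-z_i|<sz_i\text{ for all }i\}$.

Let $z=S^{t+m}x\in F$, $\rho=\rho_t(x)$ and $\delta=\delta_t(x)$. We claim that
\begin{equation}\label{proportion}
\vol(G\cap Q(z,2\rho))\ge\tfrac12(\alpha/8)^n\vol(Q(z,2\rho)).
\end{equation}
Put $B=B(z,(1+\delta)\rho)$. By (\ref{window}), $M_{w'}B\subset B(S^tx,\rho)\subset\cP_w$. Since $x\in Z_t(K)$, some $v^*\in B(z,(1+\delta/2)\rho)$ lies outside $\cP_{ww'}$. As $M_{w'}v^*\in\cP_w$, the vector $v^*$ violates a constraint belonging to one of the last $m$ steps. We write this constraint as $\ell>0$, where $\ell$ is a linear form with $\ell(z)>0\ge\ell(v^*)$.

Scale $v^*$ so that $\max_iv_i^*/z_i=1$. The box
$$
Q^*=\{v:|v_i-v_i^*|<\delta\rho z_i/4\text{ for all }i\}
$$
is contained in $B\cap Q(z,2\rho)$, and its volume is $(\delta/8)^n\vol(Q(z,2\rho))$. By central symmetry, $\ell<0$ on at least half of $Q^*$.

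Take $v$ in this half, with rationally independent coordinates. The point $M_{ww'}v$ belongs to $\cC_w$. Its expansion follows $ww'$ up to the first constraint which $v$ violates, say $R_{k,l}<u_{k+j_l}$, where $t\le k<t+m$. This constraint holds at $z$, so Lemma \ref{contraction} gives, at $v$,
$$
1\le\frac{R_{k,l}}{u_{k+j_l}}<\frac1{1-(1+\delta)\rho}\le1+3\rho<2 .
$$
Hence the true quotient of this division exceeds the prescribed one by $1$, and the true remainder is less than $3\rho\,u_{k+j_l}$. The true orbit of $M_{ww'}v$ thus satisfies $u_{t+m+d}\le u_{k+n}<3\rho\,u_t$. This means that $v\in G$, and (\ref{proportion}) is proved.

The boxes in (\ref{proportion}) have $s=2\rho<1/10$. By the Vitali selection argument, there is a countable disjoint subfamily $Q(z^i,s_i)$ such that each box $Q(z,s)$ of the family meets some $Q(z^i,s_i)$ with $s_i\ge s/2$. In that case $z\in Q(z^i,5s_i)$. All the boxes lie in $\{q_{ww'}\cdot v<2\}$. Therefore
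$$
\vol(F)\le5^n\sum_i\vol(Q(z^i,s_i))\le C(\alpha)\vol\big(G\cap\{q_{ww'}\cdot v<2\}\big).
$$
Since $M_{ww'}$ preserves volume, the last volume equals that of $\cC_w\cap\{\delta_t<3e^{-K}\}\cap\{x_0<2\}$. Sum over $w$ and over the finitely many $w'$, and use (\ref{cone}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{growth}]
By Lemma \ref{crossing} and Corollary \ref{tight},
$$
\av{Z_t(K)}\le\frac{C}{\log(1/\alpha)}+\frac{C(\alpha)}{K-2}.
$$
Letting $K\to\infty$ and then $\alpha\to0$, we get $\av{Z_t(K)}\to0$ as $K\to\infty$.

Let $\Phi_t=\max(U_t-2K,0)$. At every point we have
\begin{equation}\label{drift}
\frac{\delta_t}4\,\one_{\{U_t>2K+1\}}\le\Phi_t-\Phi_{t+m}+(L_t+1)\one_{Z_t(K)}+\frac{L_t^2}K .
\end{equation}
There are three cases. If $U_t\le K$, then $\Phi_t=0$ and $\Phi_{t+m}\le\max(L_t-K,0)\le L_t^2/K$. On $Z_t(K)$ we use $\Phi_{t+m}\le\Phi_t+L_t$. In the remaining case $U_{t+m}\le U_t-\log(1+\delta_t/2)\le U_t-\delta_t/4$.

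The functions $\Phi_t$ are non-negative and integrable, so $\av{\Phi_t-\Phi_{t+m}}\le0$ by telescoping. From (\ref{drift}), (\ref{square}) and the Cauchy--Schwarz inequality we deduce
$$
\av{\delta_t\one_{\{U_t>2K+1\}}}\le C\av{Z_t(K)}^{1/2}+C/K ,
$$
and the right side tends to $0$ as $K\to\infty$. Finally,
$$
\av{U_t>2K+1}\le\av{\delta_t<\alpha}+\alpha^{-1}\av{\delta_t\one_{\{U_t>2K+1\}}} .
$$
We let $K\to\infty$, then $\alpha\to0$, and use Corollary \ref{tight} once more.
\end{proof}

\subsection{Good times}

Let $0<\kappa<1$. We say that $t\ge m$ is a \emph{$\kappa$-good time} for $x$ if $\rho_t(x)\ge\kappa$ and $\delta_{t-m}(x)\ge\kappa$. By Corollary \ref{tight} and Proposition \ref{growth},
\begin{equation}\label{mostgood}
\av{t\text{ is not $\kappa$-good}}\to0\qquad\text{as }\kappa\to0 .
\end{equation}

\begin{cor}\label{pairs}
For almost every pair $(x,\tilde x)\in\Delta^2$ there is $\kappa>0$ such that infinitely many times are $\kappa$-good for both $x$ and $\tilde x$.
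\end{cor}

\begin{proof}
Given $\eps>0$, choose $\kappa$ such that the average in (\ref{mostgood}) is less than $\eps$. For infinitely many $t$, the pairs for which $t$ is a common $\kappa$-good time have measure at least $1-2\eps$. The upper limit of these sets also has measure at least $1-2\eps$.
\end{proof}

At a good time the matrix is balanced in the sense of Kerckhoff \cite{kerckhoff}, and the usual distortion estimate holds.

\begin{lemma}\label{distortion}
For each $\kappa$ there are a constant $C(\kappa)$ and a finite family $\cV_\kappa$ of nonempty open cones in $\Lambda$ with the following property. If $t$ is $\kappa$-good for $x$, then $\cP_t(x)$ contains a member of $\cV_\kappa$, and for every measurable $F\subset\cP_t(x)\cap\Delta$,
$$
C(\kappa)^{-1}\la(F)\le\frac{\la(\cC_t(x)\cap T^{-t}F)}{\la(\cC_t(x))}\le C(\kappa)\la(F).
$$
\end{lemma}

\begin{proof}
The point $z=T^tx$ satisfies $z_d\ge\kappa$ and $B(z,\kappa)\subset\cP_t(x)\subset\Lambda$. The set of all $z\in\Delta$ with $z_d\ge\kappa$ and $B(z,\kappa)\subset\Lambda$ is relatively compact in the open positive orthant. So it is covered by finitely many balls of radius $\kappa/2$ centered in it. We take these balls as $\cV_\kappa$. One of them lies in $B(z,\kappa)$, and in particular $\la(\cP_t(x))$ is bounded below in terms of $\kappa$.

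Let $q$ be the first row of $M_t(x)$. It is the product of a non-negative row by a matrix whose entries lie in $[1,1/\kappa]$, by (\ref{window}). Hence $q_0\le q\cdot y\le nq_0/\kappa$ for all $y\in\Delta$. The inequalities now follow from (\ref{jac}), applied to $F$ and to $\cP_t(x)\cap\Delta$.
\end{proof}

\section{Covering property}

In this section $V$ is a nonempty open cone in $\Lambda$. We begin by showing that some image of $V$ reaches the face $\{x_d=0\}$ along an open piece of that face.

\begin{lemma}\label{face}
There are a word $w$ of length at least $m$, a nonempty open set $O\subset\R^d$ and $\eps_0>0$ such that $\Sigma=O\times(0,\eps_0)$ satisfies $\Sigma\subset\cP_w$ and $M_w\Sigma\subset V$.
\end{lemma}

\begin{proof}
We may assume that $V$ is convex and lies in a cylinder of order $m$. By (\ref{jac}) and the inequality $u_{k+n}<u_k/2$, a cylinder of order $t$ has measure at most $2^{-n\lfloor t/n\rfloor}$. So there is a largest $t\ge m$ such that $V$ lies in a single cylinder of order $t$. The open convex cone $V'=S^tV$ does not lie in a cylinder of order one.

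Let $l$ be the first index such that $R_{l-1}/x_{j_l}$ does not stay strictly between two consecutive integers on $V'$. The quotients $a_1,\dots,a_{l-1}$ are constant on $V'$, so $R_{l-1}$ is a positive linear form there. By connectedness, $R_{l-1}/x_{j_l}$ equals an integer $a_l\ge1$ at some $x^*\in V'$.

For $(x_1,\dots,x_d)$ in a small neighborhood $O$ of $(x_1^*,\dots,x_d^*)$ and small $\eps>0$, the point
$$
(a_1x_{j_1}+\dots+a_lx_{j_l}+\eps,\;x_1,\dots,x_d)
$$
lies in $V'$. Its digit is $(a_1,\dots,a_l,0,\dots,0)$ and its image is $(x_1,\dots,x_d,\eps)$.
\end{proof}

\begin{lemma}\label{cover}
There is $s_0$ such that, for every $s\ge s_0$ and every $y\in\Lambda$, some word $w$ of length $s$ satisfies $y\in\cP_w$ and $M_wy\in V$.
\end{lemma}

\begin{proof}
Fix moduli $b_1>\dots>b_r>0$ and divide a variable $u>0$ successively by them. We claim that the last remainder takes every value in $[0,b_r)$ on every interval $I$ of length $2^rb_r$.

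Call \emph{$l$-cell} a maximal interval on which the first $l$ quotients are constant. Call it \emph{full} if the $l$-th remainder takes all values in $[0,b_l)$ on it. A full $l$-cell contains a full $(l+1)$-cell. Suppose that $I$ contains no full $r$-cell, hence no full cell at all. A subinterval of $I$ which lies in an $(l-1)$-cell then meets at most two $l$-cells, so at least half of it lies in one $l$-cell. After $r-1$ halvings we find an interval of length at least $2b_r$ inside an $(r-1)$-cell. It contains a full $r$-cell. This contradiction proves the claim.

Take $w$, $O$ and $\Sigma$ from Lemma \ref{face}, and a point $(\xi_0,\dots,\xi_{d-1})\in O$. For small $\eps>0$ put $(u_d,\dots,u_{2d})=\eps[y]$. We choose $u_{d-1},\dots,u_0$ in this order. Since $u_{k+n}<u_{k+d}\le\eps$, the claim provides $u_k$, within $2^r\eps$ of $\xi_k$, whose successive division by $u_{k+j_1},\dots,u_{k+j_r}$ leaves the remainder $u_{k+n}$. If $\eps$ is small, then $(u_0,\dots,u_d)\in\Sigma$, and $S^d$ maps this point to $\eps[y]$. As $V$ is a cone, this proves the lemma for $s=s_0$, the length of $w$ plus $d$.

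Finally, every $y\in\Lambda$ belongs to $\cP_a$ for the digit $a=(a_1,0,\dots,0)$ with $a_1$ large. Applying the statement for $s$ to $M_ay$ gives the statement for $s+1$.
\end{proof}

The next lemma uses a very large quotient to produce two nearby points with the same image. Long runs of a single subtraction serve a similar purpose in \cite{mn} and \cite{cn}.

\begin{lemma}\label{two}
For every $\tau>0$ there are words $w,\tilde w$ of the same length and $y\in\cP_w\cap\cP_{\tilde w}$ such that $M_wy$ and $M_{\tilde w}y$ lie in $V$ and, in every coordinate,
$$
M_wy<M_{\tilde w}y<e^\tau M_wy .
$$
\end{lemma}

\begin{proof}
Let $\Sigma$ be given by Lemma \ref{face}, and let $M$ be the matrix of the corresponding word. This matrix is positive. Take $v=(v_0,\dots,v_{d-1},\eps)\in\Sigma$ with rationally independent coordinates, and $\tilde v=v+(\eps,0,\dots,0)$. The first $r-1$ divisions of $v$ do not involve $\eps$. So, if $\eps$ is small with $v_0,\dots,v_{d-1}$ fixed, then $\tilde v\in\Sigma$ and the first $r-1$ quotients of $v$ and $\tilde v$ agree. The last quotients differ by $1$, and $Sv=S\tilde v$. We call this point $y$. The points $Mv$ and $M\tilde v$ lie in $V$, and $Mv<M\tilde v\le(1+\eps/v_0)Mv$. Take $\eps/v_0<e^\tau-1$.
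\end{proof}

\section{Proof of Theorems \ref{main} and \ref{general}}

The first assertion follows from Corollary \ref{convergence}, applied to the basis vectors, after decreasing $c$. The other two are obtained in three steps. We show that a tail set of $S$ is a cone, then that such a cone is trivial, and lastly we construct the invariant measure.

All three steps use the following remark. Fix a word $w$ and an open set $N\subset\cP_w\cap\Delta$. Let $t$ be a $\kappa$-good time for $x$ such that $M_wN\subset\cP_t(x)$, and put
$$
\Psi_{t}(y)=[M_t(x)M_wy]\in\cC_t(x),\qquad y\in N.
$$
By (\ref{jac}) and Lemma \ref{distortion}, $\Psi_t$ sends $\la|_N$ to a measure which is at most $C(\kappa,w)$ times the normalized Lebesgue measure on $\cC_t(x)\cap\Delta$. Hence, if $f$ and $x$ satisfy (\ref{density}), then
\begin{equation}\label{transfer}
\int_N\|f(\Psi_t(y))-f(x)\|\,d\la(y)\to0
\end{equation}
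along any infinite sequence of such times.

\subsection{Tail sets are cones}

Let $E\subset\Lambda$ be a tail set of $S$. If $S^t\xi=S^t\tilde\xi$ for some $t$, then $\xi\in E$ if and only if $\tilde\xi\in E$. For $x\in\Delta$ define
$$
\Gamma_x(\sigma)=\one_E(e^\sigma x),\qquad\Gamma_x\in L^1(\R,e^{-|\sigma|}d\sigma).
$$
Translations act on this space in a strongly continuous way, and the translation by $\sigma$ has norm at most $e^{|\sigma|}$. Since $S$ commutes with scalings,
\begin{equation}\label{shift}
S^t\xi=S^t\tilde\xi\quad\Longrightarrow\quad\Gamma_{[\xi]}=\Gamma_{[\tilde\xi]}\big(\,\cdot+\log(\tilde\xi_0/\xi_0)\big).
\end{equation}

Almost every $x$ satisfies (\ref{density}) for $f(x)=\Gamma_x$ and, by Corollary \ref{pairs}, has infinitely many $\kappa$-good times for some $\kappa$. Fix such an $x$. By Lemma \ref{distortion}, one cone $V\in\cV_\kappa$ lies in $\cP_t(x)$ for infinitely many of these times. We only consider those times.

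Let $\tau>0$, and take $w,\tilde w$ from Lemma \ref{two}. By continuity there are $\tau'>0$ and a nonempty open set $N\subset\cP_w\cap\cP_{\tilde w}\cap\Delta$ such that, for all $y\in N$,
$$
M_wy\in V,\qquad M_{\tilde w}y\in V,\qquad e^{\tau'}M_wy\le M_{\tilde w}y\le e^\tau M_wy .
$$
The points $\xi=M_t(x)M_wy$ and $\tilde\xi=M_t(x)M_{\tilde w}y$ have the same image $y$ under an iterate of $S$. Since $M_t(x)$ is non-negative, $\log(\tilde\xi_0/\xi_0)\in[\tau',\tau]$.

By (\ref{transfer}), applied to $w$ and to $\tilde w$, we may choose $y=y_t\in N$ so that both $\Gamma_{[\xi]}$ and $\Gamma_{[\tilde\xi]}$ tend to $\Gamma_x$. Passing to a subsequence in (\ref{shift}), we find that $\Gamma_x$ has a period in $[\tau',\tau]$. The periods of $\Gamma_x$ form a closed subgroup of $\R$, and $\tau$ is arbitrary. So $\Gamma_x$ is almost everywhere equal to a constant $\gamma(x)\in\{0,1\}$.

\subsection{Exactness}

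We now show that $\gamma$ is almost everywhere constant. By (\ref{shift}), $\gamma$ takes the same value at two points which have the same image under an iterate of $T$, provided it is defined at both.

Let $(x,\tilde x)$ be a pair as in Corollary \ref{pairs}, with both points satisfying (\ref{density}) for $f=\gamma$. There are $V,\tilde V\in\cV_\kappa$ such that $V\subset\cP_t(x)$ and $\tilde V\subset\cP_t(\tilde x)$ for infinitely many common $\kappa$-good times $t$. Apply Lemma \ref{cover} to $V$ and $\tilde V$, with the same point and the same length $s$. We obtain words $w,\tilde w$ of length $s$ and a nonempty open set $N\subset\cP_w\cap\cP_{\tilde w}\cap\Delta$ with $M_wN\subset V$ and $M_{\tilde w}N\subset\tilde V$.

By (\ref{transfer}), for a large such $t$ there is $y\in N$ with
$$
\gamma([M_t(x)M_wy])=\gamma(x),\qquad\gamma([M_t(\tilde x)M_{\tilde w}y])=\gamma(\tilde x).
$$
Both points on the left are mapped to $y$ by $T^{t+s}$. Thus $\gamma(x)=\gamma(\tilde x)$ for almost every pair, and $E$ is null or has null complement. This proves that $S$ is exact. The cone over a tail set of $T$ is a tail set of $S$, so $T$ is exact as well.

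\subsection{The invariant measure}

Let $F\subset\Delta$ be measurable. We sum the upper bound of Lemma \ref{distortion} over the cylinders of order $t$ which contain a point for which $t$ is $\kappa$-good. This gives
$$
\la(T^{-t}F)\le\la(t\text{ is not $\kappa$-good})+C(\kappa)\la(F).
$$
By (\ref{mostgood}), the densities of the absolutely continuous measures $\frac1k\sum_{t<k}T^t_*\la$, $k\ge1$, are uniformly integrable. By the Dunford--Pettis theorem they have a weak limit point $h$ in $L^1(\la)$. The probability measure $\mu=h\la$ is invariant under $T$. Since $\log(u_t/u_{t+d})\le\log(1/\delta_t)$, Corollary \ref{tight} bounds the $\mu$-integral of every truncation of $\log(1/x_d)$ by $C$. So $\log(1/x_d)$ is $\mu$-integrable.

Let $H=\{h>0\}$. By invariance, $\la(H\setminus T^{-t}H)=0$ for every $t$. Choose $x\in H$ which satisfies (\ref{density}) for $f=\one_H$ and has infinitely many $\kappa$-good times. Choose $V\in\cV_\kappa$ contained in $\cP_t(x)$ for infinitely many of them. By Lemma \ref{cover}, each point of $\Delta$ has an open neighborhood $N$ such that $N\subset\cP_w$ and $M_wN\subset V$ for some word $w$. By (\ref{transfer}), the measure of $\{y\in N:\Psi_t(y)\notin H\}$ tends to $0$. Since $y$ is an iterate of $\Psi_t(y)$, and $\Psi_t$ is a diffeomorphism onto its image, almost every $y\in N$ lies in $H$.

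Hence $\mu$ is equivalent to $\la$. As $T$ is ergodic, $\mu$ is the only absolutely continuous invariant probability measure. Theorem \ref{general}, and with it Theorem \ref{main}, is proved. \hfill$\square$

\section{Proof of Theorem \ref{strong}}

Here $r=1$ and $d\ge3$, and we write $a_k=a_{k,1}$, so that
$$
u_k=a_ku_{k+d}+u_{k+d+1}.
$$
We shall compare the $3\times3$ minors of $M_t=M_t(x)$ with its entries. The minors are sums over triples of non-intersecting paths, as in the formula of Karlin and McGregor \cite{km}. Let $b_t$ be the number of integers $s$ with $0\le s\le t-n-1$ such that $a_{s+1},\dots,a_{s+n}$ are all at least $2$.

\begin{lemma}\label{minors}
The sum of the $3\times3$ minors of $M_t$ taken from the rows $0,1,2$ is at least $(u_0/u_t)\,2^{b_t/(2n)}$.
\end{lemma}

\begin{proof}
The matrix of a digit $a$ maps $v$ to $(av_{d-1}+v_d,v_0,\dots,v_{d-1})$. Its nonzero $3\times3$ minors are the following.
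\begin{itemize}
\item For rows $\{i,j,k\}$ not containing $0$, the columns $\{i-1,j-1,k-1\}$ give $1$.
\item For rows $\{0,i,j\}$ with $0<i<j$, the columns $\{i-1,j-1,d\}$ give $1$. If $j<d$, the columns $\{i-1,j-1,d-1\}$ give $a$.
\end{itemize}
The signs are positive because a cycle of length three is an even permutation.

By the Cauchy--Binet formula, the sum in the lemma is therefore the total weight of the following evolutions. Three particles start at positions $0,1,2$. At each time $k=0,\dots,t-1$, a particle located at $k$ must jump. It makes either a \emph{long} jump to $k+d+1$, with weight $1$, or a \emph{short} jump to $k+d$, with weight $a_k$. The short jump is allowed only if $k+d$ is free.

Consider the path $0=k_0<k_1<\dots$ of a single particle, stopped at its first position $k_*\ge t$. Let $W$ be its weight. Let the other two particles copy its jumps, so that they visit $k_i+1$ and $k_i+2$. Since $d\ge3$, this evolution is allowed. Its weight is at least $WG$, where $G$ is the product of the $a_{k_i+1}$ over the short jumps with $k_i+1<t$. Distinct paths give distinct evolutions.

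Now choose the path at random. From $k$, make the short jump with probability $a_ku_{k+d}/u_k$ and the long jump with probability $u_{k+d+1}/u_k$. A path has probability $Wu_{k_*}/u_0\le Wu_t/u_0$. Hence the sum of $WG$ over all paths is at least $(u_0/u_t)\,\mathbb E(G)$.

A short jump always has probability at least $1/2$, so Jensen's inequality gives
$$
\log\mathbb E(G)\ge\mathbb E(\log G)\ge\frac12\,\mathbb E\sum_{i:\,k_i+1<t}\log a_{k_i+1}.
$$
For each $s$ counted by $b_t$, the set $\{s,\dots,s+d\}$ contains some $k_i$, and then $k_i+1<t$ and $a_{k_i+1}\ge2$. Each $k_i$ lies in at most $n$ such sets. So the last sum is at least $(b_t/n)\log2$ for every path.
\end{proof}

We can now finish the proof. Let $x\in\Delta$. The entries of $M_t$ are at most $u_0/u_{t+d}$. In each minor of Lemma \ref{minors}, subtract $x_i$ times row $0$ from row $i$, for $i=1,2$. This shows that the minor is at most $6\,(u_0/u_{t+d})D_t^2$. Consequently
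\begin{equation}\label{lower}
D_t^2\ge C^{-1}\,\frac{u_{t+d}}{u_t}\;2^{b_t/(2n)} .
\end{equation}
The function $\log(1/x_d)$ is $\mu$-integrable, so $\log(u_t/u_{t+d})=o(t)$ almost everywhere. By the ergodic theorem, $b_t/t$ tends almost everywhere to $\beta=\mu(a_0,\dots,a_d\ge2)$.

Let $\eta\in(0,1)$ solve $1=2\eta^d+\eta^{d+1}$. The sequence $u_k=\eta^k$ satisfies (\ref{rec}) and (\ref{constraints}) with all digits equal to $2$. Thus the cylinder of the word $2\dots2$ of length $n$ is a nonempty open set, and $\beta>0$. By (\ref{lower}), the theorem holds for any $c<\beta\log2/(4n)$. \hfill$\square$

\section{Remarks}

An exact map which preserves a probability measure is mixing \cite{rohlin}. So $(T,\mu)$ is mixing for each algorithm of Theorem \ref{general}. Every word $w$ with $\cC_w\neq\emptyset$ occurs in almost every expansion with the positive frequency $\mu(\cC_w\cap\Delta)$.

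The largest entry $\|M_t(x)\|$ of $M_t(x)$ lies between $u_0/(nu_t)$ and $u_0/u_{t+d}$. The ergodic theorem then yields an analogue of L\'evy's theorem on the growth of denominators.

\begin{cor}
For each algorithm of Theorem \ref{general} and almost every $x\in\Delta$,
$$
\lim_{t\to\infty}\frac1t\log\|M_t(x)\|=\int_\Delta\log(1/y_1)\,d\mu(y)\in(0,\infty).
$$
\end{cor}

The hypothesis $\gcd(j_1,d+1)=1$ was used only to make the matrices $M_w$ positive for long words. It holds for every division algorithm when $d+1$ is prime, and we do not know whether it can be removed in general.

Our argument gives neither a formula for the density of $\mu$ nor a rate of mixing. The proof of Theorem \ref{strong} needs room for three particles, and it does not decide strong convergence when $d=2$.

\end{document}
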